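\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Parameterized Inapproximability of Short Disjoint Paths\\ in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson and Seymour [JCTB 1995] showed that $k$ pairs of vertices of an undirected graph can be joined by disjoint paths in time $f(k)\,n^{O(1)}$, whenever such paths exist. If the paths must be shortest, or have minimum total length, the problem is still polynomial for fixed $k$, by results of Lochet [SODA 2021] and of Zhao and Xiao [2026], but it is $W[1]$-hard. The known reductions rely on exact lengths. They leave open whether some slack in the lengths restores fixed-parameter tractability.

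We show that it does not. Unless $\mathrm{FPT}=W[1]$, no fixed-parameter algorithm finds disjoint paths of constant stretch, even when disjoint shortest paths are promised to exist. Under the same assumption, the length of the longest path cannot be approximated within any constant, and neither can the $\ell_p$-norm of the lengths for any $p>1$. Under the Exponential Time Hypothesis, the total length admits no parameterized approximation scheme. All results hold in unweighted graphs of maximum degree three, for vertex-disjoint and for edge-disjoint paths.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph on $n$ vertices and let $(s_1,t_1),\dots,(s_k,t_k)$ be pairs of vertices, called \textit{requests}. A \textit{linkage} is a family of vertex-disjoint paths $P_1,\dots,P_k$ in which $P_i$ joins $s_i$ to $t_i$. Robertson and Seymour~\cite{RS} proved that finding a linkage is fixed-parameter tractable (FPT): it takes time $f(k)\,n^{O(1)}$ for a computable function $f$. Their algorithm gives no control over the lengths of the paths.

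Eilam-Tzoreff~\cite{ET} asked for a linkage made of shortest paths. Lochet~\cite{Lochet} solved this problem in polynomial time for each fixed $k$, and also allowed each path a constant additive detour. The exponent was lowered by Bentert et al.~\cite{BNRZ}, and the directed case was settled recently~\cite{Amiri,CQW,LRS}. Zhao and Xiao~\cite{ZX} showed that a linkage of minimum total length can be found in polynomial time for fixed $k$. In all these algorithms the exponent grows with $k$. This is unavoidable for exact algorithms unless $\mathrm{FPT}=W[1]$~\cite{Lochet,BNRZ}, although the disjoint shortest paths problem is FPT in planar graphs~\cite{PSW}.

The hardness proofs simulate an acyclic digraph, using the fact that a shortest path never steps back towards its source. Once detours are allowed, a path can step back, and when the detours are unrestricted the problem is FPT. One could therefore hope for a version of the Robertson--Seymour algorithm that returns nearly shortest paths. The \textit{stretch} of a linkage is $\max_i |P_i|/d(s_i,t_i)$. Our first result excludes every constant stretch.

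\begin{theorem}\label{thm:stretch}
Let $c\ge 1$ be a constant. Unless $\mathrm{FPT}=W[1]$, no FPT algorithm distinguishes the instances having a linkage of shortest paths from those having no linkage of stretch at most $c$. Under Gap-ETH, the same holds with $c=k^{1/4-\eta}$ for every $\eta\in(0,1/4)$.
\end{theorem}

Next we consider absolute lengths. The \textit{$\ell_p$-cost} of a linkage is the $\ell_p$-norm of $(|P_1|,\dots,|P_k|)$. Minimising it is the min-sum problem for $p=1$ and the min-max problem for $p=\infty$.

\begin{theorem}\label{thm:norm}
Let $1<p\le\infty$ and $c\ge1$ be constants. Unless $\mathrm{FPT}=W[1]$, no FPT algorithm finds a linkage whose $\ell_p$-cost is at most $c$ times the optimum.
\end{theorem}

\begin{theorem}\label{thm:sum}
Under the Exponential Time Hypothesis (ETH), there is an $\varepsilon>0$ such that no FPT algorithm distinguishes the instances having a linkage of shortest paths from those having no linkage of total length at most $(1+\varepsilon)\sum_i d(s_i,t_i)$. In particular, the min-sum problem has no approximation scheme running in time $f(k,\varepsilon)\,n^{O(1)}$.
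\end{theorem}

The graphs we construct are unweighted and have maximum degree three. Their terminals are distinct and have degree two. In such graphs, edge-disjoint paths joining the requests are vertex-disjoint, so the three theorems hold for edge-disjoint paths as well.

The closest earlier work is that of Chitnis, Thomas and Wirth~\cite{CTW} and of Bentert, Fomin and Golovach~\cite{BFG}. They keep the paths exactly shortest and bound how well the number of routed requests can be approximated. Here every request is routed and the lengths are relaxed.

Our construction uses two known ideas. The first is the selection gadget of Slivkins~\cite{Slivkins}, in which two paths leave a single gap in a row. The second is that a path with a small length budget cannot afford long edges, as in the NP-hardness proofs for two length-constrained paths~\cite{LMS,ET}. Slivkins' gadget needs acyclicity to exclude a second gap. Our gadget allows many gaps and charges for each one. It also gives each constraint its own rail, so that a path entering a gap can reach no other constraint, however long it is allowed to be. The cost of a linkage then measures the size of a list solution of a constraint satisfaction problem.

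These results are lower bounds only, and they fall short of two larger questions. We do not determine whether the min-sum problem has an FPT approximation with some constant ratio, nor whether it has an exact algorithm whose exponent is polynomial in $k$.

\section{Preliminaries}

We write $[q]=\{1,\dots,q\}$, and $|P|$ is the number of edges of a path $P$.

A \textit{2-CSP} $\Gamma$ consists of a simple graph $(V,E)$, an alphabet $[q]$, and a relation $R_e\subseteq[q]^2$ for each edge $e=(u,v)$, where the edges are oriented arbitrarily. The vertices are the \textit{variables} and the edges are the \textit{constraints}. An assignment $\alpha:V\to[q]$ satisfies $e$ if $(\alpha(u),\alpha(v))\in R_e$. We write $\kappa=|V|$ and $m=|E|$, and $\kappa$ is the parameter. By adding unused values, we assume that $q=2^h$ with $h\ge1$.

A \textit{cover} of $\Gamma$ is a family of lists $L_u\subseteq[q]$ such that $R_e\cap(L_u\times L_v)\neq\emptyset$ for every constraint $e=(u,v)$. Its \textit{size} is $\sum_u|L_u|$.

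We use three known results. The first is the Average Baby PIH. It was proposed by Guruswami, Ren and Sandeep~\cite{GRS}, who proved the version that bounds the largest list.

\begin{proposition}[Liu, Chen, Li, Lin and Zheng~\cite{LCLLZ}]\label{prop:baby}
Let $r$ be a constant. Unless $\mathrm{FPT}=W[1]$, no FPT algorithm distinguishes satisfiable 2-CSPs from those having no cover of size at most $r\kappa$.
\end{proposition}

\begin{proposition}[Guruswami, Lin, Ren, Sun and Wu~\cite{GLRSW}]\label{prop:pih}
Under ETH, there are constants $\gamma>0$ and $\Delta\ge2$ with the following property. Among 2-CSPs of maximum degree at most $\Delta$, no FPT algorithm distinguishes the satisfiable ones from those in which every assignment violates at least $\gamma m$ constraints.
\end{proposition}

The degree bound in Proposition~\ref{prop:pih} comes from the usual replacement of each variable by an expander of equality constraints~\cite{PY}. This step keeps the alphabet and creates $O(m)$ variables.

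\begin{proposition}[Dinur and Manurangsi~\cite{DM}]\label{prop:dm}
Let $\delta>0$. Under Gap-ETH, no FPT algorithm distinguishes satisfiable 2-CSPs from those in which every assignment satisfies at most a fraction $\kappa^{-1+\delta}$ of the constraints.
\end{proposition}

\section{Ladders}

Let $\Gamma$ be a 2-CSP and let $D$ be the larger of $2$ and its maximum degree. For each variable $u$, give the constraints $e$ at $u$ distinct numbers $\rho(u,e)\in\mathbb{Z}_D$. The construction depends on an integer $g\ge1$, the number of \textit{copies}, and on an integer $W\ge M$, where
\[
w=2q+2,\qquad \Lambda=gq(w+1)-1,\qquad M=2\Lambda .
\]
Note that $2q+2h\le4q\le\Lambda$. We build the instance $G(\Gamma,g,W)$ as follows.

\paragraph{Cells.}
For each copy $i\in[g]$, variable $u$ and value $a\in[q]$ there is a \textit{cell} $C(i,u,a)$. It contains $D$ disjoint paths $x^j_0x^j_1\cdots x^j_w$ with $j\in\mathbb{Z}_D$, called \textit{segments}. The vertices $x^j_0$ are its \textit{left ends} and the vertices $x^j_w$ are its \textit{right ends}. For each $j$ the cell also contains a path of length $M$ from $x^j_0$ to $x^{j+1}_w$, called a \textit{jump}. On segment $j$, the vertex $x^j_1$ is the \textit{port}, and $x^j_{1+b}$ is \textit{pin $b$}, for $b\in[q]$.

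\paragraph{Ladders and guards.}
Order the $gq$ cells of a variable $u$ by copy, and within a copy by value. For each $j$, join the right end $x^j_w$ of each cell to the left end $x^j_0$ of the next cell by an edge. The result is the \textit{ladder} of $u$. Its segments numbered $j$, together with these edges, form a path of length $\Lambda$, called \textit{rail $j$}. The part of the ladder formed by the $q$ cells of copy $i$ is the \textit{block} $B(i,u)$.

For each $j\in\mathbb{Z}_D$ we add a request from the first vertex of rail $j$ to the last vertex of rail $j+g$. The paths serving these $D$ requests are the \textit{guards} of $u$.

\paragraph{Testers.}
For each copy $i$ and constraint $e=(u,v)$, add two complete binary trees of depth $h$ with roots $s_{i,e}$ and $t_{i,e}$. Number the leaves of each tree by $[q]$. Then add the following paths, where ports and pins are taken on rail $\rho(u,e)$ of $u$ and on rail $\rho(v,e)$ of $v$.
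\begin{itemize}
\item For each $a\in[q]$, a \textit{spoke} of length $W$ joins leaf $a$ of the first tree to the port of $C(i,u,a)$.
\item For each $b\in[q]$, a spoke of length $W$ joins leaf $b$ of the second tree to the port of $C(i,v,b)$.
\item For each $(a,b)\in R_e$, a \textit{wire} of length $W+2q-a-b$ joins pin $b$ of $C(i,u,a)$ to pin $a$ of $C(i,v,b)$.
\end{itemize}
We add the request $(s_{i,e},t_{i,e})$. The path serving it is the \textit{tester} of $(i,e)$.

\medskip
Spokes and wires are called \textit{links}, and each has length at least $W$. Links and jumps are the \textit{long pieces}, and each has length at least $M$. The internal vertices of a long piece are new and have degree two. Hence a path between terminals uses a long piece either entirely or not at all.

There are $k=D\kappa+gm$ requests. The graph has maximum degree three, the terminals are distinct and have degree two, and the instance is built in time polynomial in $\kappa$, $q$, $g$ and $W$.

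\begin{lemma}\label{lem:complete}
If $\Gamma$ is satisfiable, then there is a linkage in which every guard has length $gM+\Lambda-gw$ and every tester has length $3W+2q+2h$. If $g=1$, all these paths are shortest paths.
\end{lemma}

\begin{proof}
Let $\alpha$ be a satisfying assignment. The guards of $u$ follow the rails, except that they take the jumps of the cells $C(i,u,\alpha(u))$. They are disjoint. Each moves up one rail per copy, so it ends at the right terminal.

Let $e=(u,v)$, $a=\alpha(u)$ and $b=\alpha(v)$. The tester of $(i,e)$ goes to leaf $a$, takes the spoke, and walks $b$ edges to pin $b$ of $C(i,u,a)$. It then takes the wire, walks $a$ edges to the port of $C(i,v,b)$, and takes the spoke and the tree to $t_{i,e}$. Its length is
\[
h+W+b+(W+2q-a-b)+a+W+h=3W+2q+2h .
\]
Inside the ladders it uses only internal vertices of two segments that the guards have skipped. Different testers use different segments, so we have a linkage.

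Now let $g=1$. The ends of a guard lie on different rails of one ladder, so any path between them uses a long piece. If it uses at least two, its length is at least $2M>M+\Lambda$. If it uses exactly one, that piece is a jump, because leaving the ladder and coming back takes two links. A jump changes the position along the ladder by $w$, so the path has length at least $M+\Lambda-w$.

Any path from $s_{1,e}$ to $t_{1,e}$ uses at least $2h$ tree edges and two spokes. It also uses a wire, since without the wires different ladders lie in different components. With a fourth long piece its length is at least $3W+M+2h$, and $M>2q$. With exactly three, it goes from a port to a pin along rail $\rho(u,e)$, takes the wire of some $(a,b)\in R_e$, and goes from a pin to a port along rail $\rho(v,e)$. Along a rail, pin $b$ is at distance $b$ from the port of its own cell and at distance $2q+3-b>b$ from the port of the next cell. So the two rail portions have lengths at least $b$ and $a$, and the path has length at least $3W+2q+2h$.
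\end{proof}

\section{Guarded blocks}

We now read lists from an arbitrary linkage, which is fixed throughout this section. A block is \textit{guarded} if it contains subpaths of $D$ different guards, each joining a left end of its first cell to a right end of its last cell.

\begin{lemma}\label{lem:cell}
In each cell of a guarded block, the guards use either all $D$ segments or all $D$ jumps. In particular, they use every left end and every right end.
\end{lemma}

\begin{proof}
The $D$ left ends of the cell separate the two extremities of the block, and so do its $D$ right ends. Each of the $D$ disjoint subpaths therefore contains exactly one left end $x^j_0$ and exactly one right end $x^{\sigma(j)}_w$. It joins them inside the cell, by a segment or by a jump. Thus $\sigma$ is a permutation of $\mathbb{Z}_D$ with $\sigma(j)\in\{j,j+1\}$.

If $\sigma(j)=j+1$ for some $j$, then $\sigma(j+1)\ne j+1$, so $\sigma(j+1)=j+2$. By induction all $D$ subpaths take jumps. Otherwise all of them take segments.
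\end{proof}

A cell of a guarded block is \textit{open} if the guards use its jumps. For a guarded block $B(i,u)$, let $L^i_u$ be the set of values $a$ such that $C(i,u,a)$ is open. The next lemma makes no assumption on the length of the tester.

\begin{lemma}\label{lem:tester}
Let $e=(u,v)$ be a constraint. If $B(i,u)$ and $B(i,v)$ are guarded, then $R_e\cap(L^i_u\times L^i_v)\ne\emptyset$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cell}, the tester of $(i,e)$ avoids the left and right ends of all cells of the two blocks. Delete these vertices. The component of $s_{i,e}$ is then contained in the union of
\begin{itemize}
\item the two trees, the spokes and the wires created for $(i,e)$, and
\item the interiors of the segments of $B(i,u)$ on rail $\rho(u,e)$ and of $B(i,v)$ on rail $\rho(v,e)$.
\end{itemize}
Indeed, no other link is attached to these segments. The tester therefore uses the wire of some pair $(a,b)\in R_e$. The ends of this wire lie on segments of $C(i,u,a)$ and $C(i,v,b)$, so the guards do not use these two segments. By Lemma~\ref{lem:cell}, both cells are open.
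\end{proof}

A guard that takes links may move to another ladder and stay there for many copies. The next lemma shows that this only affects the copies in which the links are taken. Call a copy \textit{quiet} if no guard uses a link of that copy.

\begin{lemma}\label{lem:quiet}
If copy $i$ is quiet, then all its blocks are guarded. Moreover, if the guards use $J$ jumps of copy $i$, then the lists $L^i_u$ form a cover of $\Gamma$ of size $J/D$.
\end{lemma}

\begin{proof}
Every tree and every link belongs to a single copy. Hence the $D\kappa$ rail edges between two consecutive copies form an edge cut, and this cut separates the ends of each of the $D\kappa$ guards. Each guard thus uses exactly one edge of each such cut.

It follows that each guard meets copy $i$ in a single subpath. This subpath starts at a left end of the first cell of some block and stops at a right end of the last cell of some block. Since it uses no link, it stays in one block. There are $D\kappa$ guards and each of the $\kappa$ blocks holds at most $D$ of them, so every block is guarded. The lists form a cover by Lemma~\ref{lem:tester}, and by Lemma~\ref{lem:cell} the jumps in use are exactly the $D$ jumps of each open cell.
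\end{proof}

\section{Proofs of the main theorems}

In each reduction below, $g$ and $W/M$ are bounded by a computable function of $\kappa$. So $k$ is bounded by such a function too, and the instance is built in FPT time.

\subsection{Stretch}

A single copy suffices here, because the links can be made too long for the guards.

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
By rounding up, we may assume that $c$ is an integer. Take $g=1$ and $W=2cM$. If $\Gamma$ is satisfiable, Lemma~\ref{lem:complete} gives a linkage of shortest paths.

Conversely, consider a linkage of stretch at most $c$. The ends of a guard are at distance less than $M+\Lambda<2M$, so every guard has length less than $2cM=W$. It therefore uses no link and fewer than $2c$ jumps. The only copy is quiet, so Lemma~\ref{lem:quiet} gives a cover. Each guard of $u$ stays in the ladder of $u$ and takes a jump in each open cell, so every list has fewer than $2c$ values. Proposition~\ref{prop:baby} with $r=2c$ now gives the first statement.

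For the second statement, note that $k=D\kappa+m\le2\kappa^2$ does not depend on $c$, so we can take $c=\lceil k^{1/4-\eta}\rceil$. Given a cover with lists of size at most $2c$, choose a value uniformly and independently from each nonempty list. Each constraint is then satisfied with probability at least $1/(4c^2)=\Omega(\kappa^{-1+4\eta})$. For large $\kappa$, some assignment thus satisfies more than a fraction $\kappa^{-1+\eta}$ of the constraints. Instances with bounded $\kappa$ are solved by brute force, and we conclude by Proposition~\ref{prop:dm} with $\delta=\eta$.
\end{proof}

\subsection{Norms of the lengths}

When all paths share one budget, a guard can afford any link that a tester can. We therefore use many copies. Spoiling most of them would put many links on a fixed number of guards, which is expensive when $p>1$.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Again assume that $c$ is an integer. If $p=\infty$, let $\tau=2$. Otherwise, let $\tau$ be an integer, bounded by a polynomial in $m$, such that $\tau^{p-1}\ge2^{p+3}cm$. Take
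\[
g=8cD\kappa\,\tau,\qquad W=8cD\kappa\,M=gM/\tau .
\]

Suppose that $\Gamma$ is satisfiable. In the linkage of Lemma~\ref{lem:complete}, each guard has length at most $2gM$ and each tester has length at most $4W$. If $p=\infty$, then $4W=2gM$. If $p<\infty$, the choice of $\tau$ gives
\[
gm\,(4W)^p=\frac{2^{p+3}cm}{\tau^{p-1}}\cdot D\kappa\,(2gM)^p\le D\kappa\,(2gM)^p .
\]
In both cases the optimum is at most $Z=(2D\kappa)^{1/p}\cdot2gM$, where $1/\infty=0$.

Now consider any linkage of $\ell_p$-cost at most $cZ$. By the power mean inequality, the average length of its $D\kappa$ guards is at most
\[
\frac{cZ}{(D\kappa)^{1/p}}\le4cgM .
\]
The guards thus have total length at most $4cgMD\kappa=gW/2$. They use at most $g/2$ links, so at least $g/2$ copies are quiet. They also use at most $4cgD\kappa$ jumps, so some quiet copy contains at most $8cD\kappa$ of these jumps. By Lemma~\ref{lem:quiet}, this copy yields a cover of size at most $8c\kappa$.

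Given an FPT $c$-approximation algorithm, we run it on $G(\Gamma,g,W)$ and accept if it returns a linkage in which some quiet copy yields a cover of size at most $8c\kappa$. This accepts every satisfiable $\Gamma$ and rejects every $\Gamma$ that has no such cover. By Proposition~\ref{prop:baby} with $r=8c$, it follows that $\mathrm{FPT}=W[1]$.
\end{proof}

\subsection{Total length}

For $p=1$, extra copies increase the cost of the testers as fast as the cost of spoiling the copies. We therefore return to one copy and count the variables whose guards deviate.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $\gamma$ and $\Delta$ be given by Proposition~\ref{prop:pih}, and let $\Gamma$ have maximum degree at most $\Delta$, so that $D\le\Delta$. After deleting isolated variables we have $\kappa\le2m$. Take $g=1$ and $W=M$. If $\Gamma$ is satisfiable, Lemma~\ref{lem:complete} gives a linkage of shortest paths.

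We may assume that no relation $R_e$ is empty, since otherwise $\Gamma$ is unsatisfiable. Then the ends of a guard are at distance at most $M+\Lambda=3M/2$, and the ends of a tester are at distance at most $4M$. Hence
\[
\sum_i d(s_i,t_i)\le \tfrac32MD\kappa+4Mm\le(3\Delta+4)Mm .
\]

Suppose that every assignment violates at least $\gamma m$ constraints, and consider any linkage. Call a variable \textit{good} if each of its guards uses exactly one long piece. As in the proof of Lemma~\ref{lem:complete}, that piece is a jump. The block of a good variable $u$ is therefore guarded, and by Lemma~\ref{lem:cell} it has exactly one open cell. Give $u$ the value of this cell, and give the other variables arbitrary values.

By Lemma~\ref{lem:tester}, this assignment satisfies every constraint between two good variables. So at least $\gamma m/\Delta$ variables are not good. Each of them has a guard that uses at least two long pieces, and the length of this guard exceeds the distance between its ends by at least $2M-3M/2=M/2$. The total length of the linkage thus exceeds $\sum_i d(s_i,t_i)$ by at least $\gamma mM/(2\Delta)$. By Proposition~\ref{prop:pih}, the theorem holds for any
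\[
0<\varepsilon<\frac{\gamma}{2\Delta(3\Delta+4)} . \qedhere
\]
\end{proof}

\end{document}
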